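\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ptr}{/\!/}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal dimension-free Hessian estimates]{Optimal dimension-free Hessian estimates for heat semigroups and harmonic functions without derivatives of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Hessian estimates for heat semigroups and harmonic functions on Riemannian manifolds which have universal constants and need no bound on a derivative of the curvature. They strengthen the estimates that Chen, Cheng and Thalmaier derived from the Bismut--Stroock formula. The proof rests on an approximate martingale along a randomly moving geodesic segment. We also determine, up to a universal factor, the best dimension-free constant in the bound of the Hessian of a harmonic function by its gradient. An upper Ricci bound can take the place of the bound on $\nabla\Ric$. If neither is assumed, the loss in dimension $n$ is exactly of order $n^{1/4}$.
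\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\ge2$ with curvature tensor $R$. We write $P_t$ for the minimal heat semigroup of $L=\frac12\Delta$, and $|\Hess u|$ for the operator norm of the Hessian. On an open set $D\subset M$ we measure curvature by nonnegative constants $K_-,K_+,K_1,K_2$ such that, for all unit vectors $v,w$ at points of $D$,
\begin{equation}\label{curv}
-K_-\le\Ric(v,v)\le K_+,\qquad |R(\cdot,v)w|_{\HS}\le K_1,\qquad |(\nabla_w\Ric)(v,v)|\le K_2.
\end{equation}
Here $|\cdot|_{\HS}$ is the Hilbert--Schmidt norm, and $K_+$ or $K_2$ may be infinite. Since $\Ric(v,v)=\tr R(\cdot,v)v$, the choice $K_+=\sqrt n\,K_1$ is always allowed. \emph{Throughout, $C$ and $c$ are positive numerical constants. They may change from line to line, but neither they nor the constants in $O(\cdot)$ depend on the dimension.}

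Derivative formulas of Bismut type \cite{Bismut,EL} give local gradient estimates which involve the curvature only through $K_-$; see \cite{TW}. Formulas for second derivatives were found in \cite{EL,Stroock,APT}. Chen, Cheng and Thalmaier \cite{CCT} localized Stroock's formula and deduced explicit estimates. For a positive harmonic function on $D=B(x,r)$ with supremum $\|u\|_D$, their Theorem 3.5 gives, after optimizing its parameters,
\begin{equation}\label{old}
|\Hess u|(x)\le C\Big(\frac n{r^2}+K_-+K_1+K_2^{2/3}\Big)\sqrt{\|u\|_D\,u(x)}.
\end{equation}
(They use the tensor $\mathbf d^*R+\nabla\Ric$, whose norm is comparable to that of $\nabla\Ric$.) Their local bound for $\Hess P_tf$ contains the same curvature constants and grows exponentially in $t$.

The known estimates fall into two groups. Cheng and Yang \cite{CY} obtained global dimension-free bounds for $\Hess u/u$, logarithmic in $\sup u/u$, for positive solutions of the heat equation. These require $K_2$, as do the Riemannian estimates of Han and Zhang \cite{HZ} and of Zhao and Zhu \cite{ZZ}. On the other hand, $K_2$ can be avoided by lifting to a tangent space and using Euclidean regularity theory in harmonic coordinates. Han and Wang \cite{HW} did this for the heat kernel on forms. That method gives no useful control of the dependence on $n$. Two questions arise.
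\begin{enumerate}[(i)]
\item \emph{Is there a Hessian estimate which has universal constants and involves no derivative of the curvature?}
\item \emph{How does the best dimension-free estimate depend on the constants in \eqref{curv}?}
\end{enumerate}

Both are answered by the quantity
\begin{equation}\label{kappa}
\kappa:=K_-+K_1+\min\big\{K_+,\,K_2^{2/3}\big\}.
\end{equation}
For a positive harmonic function on $D=B(x,r)$ we prove in Theorem \ref{thm:harm} that
\begin{equation}\label{new}
|\Hess u|(x)\le C\big(\Theta+\sqrt{\kappa\Theta}\,\big)u(x),\qquad
\Theta=\Big(\frac n{r^2}+K_-\Big)\min\Big\{n,\ \log\frac{\e\|u\|_D}{u(x)}\Big\}.
\end{equation}
This implies \eqref{old}, because $z\log(\e/z)\le2\sqrt z$ on $(0,1]$. It remains meaningful for $K_2=\infty$ and for unbounded $u$, and it grows only like the square root of $\kappa$. For the semigroup, Theorem \ref{thm:heat} gives
\begin{equation}\label{newP}
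|\Hess P_tf|(x)\le C\Big(\frac1t+\frac n{r^2}+K_-\Big)^{1/2}\Big(\frac1t+\frac n{r^2}+\kappa\Big)^{1/2}\|f\|_\infty,\qquad t>0.
\end{equation}

The quantity $\kappa$ is the right one. By Theorem \ref{thm:opt}, the best constant in
\begin{equation}\label{best}
\sup_M|\Hess u|\le\mathsf C\,\sup_M|\nabla u|,
\end{equation}
over all harmonic functions on complete manifolds of any dimension satisfying \eqref{curv}, lies between $c\sqrt\kappa$ and $C\sqrt\kappa$. One might hope simply to delete the last term of \eqref{kappa}, or to replace $K_1$ by a bound on the sectional curvature. Both statements are false, and each fails by exactly the order $n^{1/4}$. Unlike \cite{CCT,CY}, we do not compute numerical values for the constants.

The tensor $\nabla\Ric$ appears in the Bismut--Stroock formula because a Brownian flow is differentiated twice. We keep the particles at a finite distance instead. The ends of a geodesic segment of length $\ell$ move by the parallel coupling, and we show that a Brownian particle can follow a marked point of the segment to within $O(\ell^3)$ for a time $\ell^2$. The main step is a Lyapunov function built from the distances to an auxiliary point. A one-dimensional reflection coupling of the marks then controls third differences along geodesics. Parallel and reflection couplings are due to Kendall \cite{Ken86} and Cranston \cite{Cra}. Recovering collinearity from mutual distances is in the spirit of John's work on near-isometries \cite{John}.

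Section \ref{s2} constructs the approximate martingale. Section \ref{s3} turns it into a weighted Hessian estimate and treats harmonic functions. Section \ref{s4} concerns the semigroup and the heat kernel, and Section \ref{s5} proves optimality.

\section{An approximate martingale along a moving geodesic}\label{s2}

In this section $D$ is relatively compact, \eqref{curv} holds with $K_-=K_+=K_1=1$, and $0<\ell\le c_0$ for a sufficiently small numerical constant $c_0$. The sectional curvature is then bounded by $1$ in absolute value. The first Bianchi identity gives $|R(v,w)|_{\HS}\le2|v||w|$.

Suppose $\bar B(o,10\ell)\subset D$. Let $\widetilde B_o$ be the ball of radius $10\ell$ in $\V=T_oM$ with the metric $\exp_o^*g$. Passing to this lift avoids any assumption on the injectivity radius. By standard comparison geometry (see \cite[\S6]{BK}), the balls of radius at most $3\ell$ about the origin are convex. Any two of their points are joined in them by a unique geodesic, which is minimizing and depends smoothly on its ends.

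For $y\in\widetilde B_o$ we write $\hat y\in\V$ for its position vector, and we identify $T_y\widetilde B_o$ with $\V$ by radial parallel transport. Let $\rho$ be half the squared distance on $\widetilde B_o$, and let $(e_i)$ be any orthonormal basis of $\V$.

\begin{lemma}\label{lem:rho}
At a pair $(y,z)$ with $|\hat y|,|\hat z|\le3\ell$ we have, for $Y,Z\in\V$,
\begin{gather}
\big|d\rho(Y,Z)-\langle\hat z-\hat y,Z-Y\rangle\big|\le C\ell^3(|Y|+|Z|),\label{rho1}\\
\Hess\rho\big((Y,Z),(Y,Z)\big)=|Z-Y|^2+\mathcal E(Y,Z),\label{rho2}
\end{gather}
where $\mathcal E$ is a quadratic form on $\V\oplus\V$ satisfying
\begin{equation}\label{rho3}
|\mathcal E|_{\HS}\le C\ell^2,\qquad\Big|\sum_i\mathcal E(e_i,e_i)\Big|\le C\ell^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha\colon[0,1]\to\widetilde B_o$ be the geodesic from $y$ to $z$, so that $|\alpha'|\le6\ell$. Let $\Pi_t\in O(\V)$ represent parallel transport along $\alpha|_{[0,t]}$, and put $\Pi=\Pi_1$. By the Jacobi equation, $d\exp_o$ differs from radial parallel transport by $O(\ell^2)$ in operator norm. Hence the cone $\Sigma(s,t)=\exp_o(s\hat\alpha(t))$ satisfies $|\partial_s\Sigma|,|\partial_t\Sigma|\le C\ell$. The formula for the connection form in the radial frame yields
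\[
|\Pi_t'|_{\HS}\le\int_0^1|R(\partial_s\Sigma,\partial_t\Sigma)|_{\HS}\,ds\le C\ell^2,\qquad\text{so}\qquad|\Pi_t-I|_{\HS}\le C\ell^2.
\]
It follows that $\alpha'(0)$ and $\alpha'(1)$ both equal $\hat z-\hat y+O(\ell^3)$. Now \eqref{rho1} is a consequence of the first variation formula $d\rho(Y,Z)=\langle\alpha'(1),Z\rangle-\langle\alpha'(0),Y\rangle$.

For \eqref{rho2} we use the parallel frame along $\alpha$. The operator $\mathcal R(t)=R(\cdot,\alpha')\alpha'$ satisfies $|\mathcal R|_{\HS}\le36\ell^2$ and $|\tr\mathcal R|\le36\ell^2$. Put $J_0(t)=(1-t)Y+t\Pi^{-1}Z$, and let $J$ be the Jacobi field with the same boundary values. Then $J=J_0+\mathcal G(\mathcal RJ)$, where $\mathcal G$ is the Dirichlet Green operator of $-d^2/dt^2$. Thus, as linear maps of $(Y,Z)$, $J(t)$ has operator norm at most $C$, and $J(t)-J_0(t)$ has Hilbert--Schmidt norm at most $C\ell^2$.

By the second variation formula, the left side of \eqref{rho2} is the index form
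\[
I(J,J)=I(J,J_0)=|\Pi^{-1}Z-Y|^2-\int_0^1\langle\mathcal RJ,J_0\rangle\,dt.
\]
Therefore
\[
\mathcal E(Y,Z)=-2\langle Z,(\Pi-I)Y\rangle-\int_0^1\langle\mathcal RJ,J_0\rangle\,dt,
\]
which gives the first bound in \eqref{rho3}. For $Z=Y$, the maps $Y\mapsto J(t)$ and $Y\mapsto J_0(t)$ differ from the identity by $O(\ell^2)$ in Hilbert--Schmidt norm. Also $-2\tr(\Pi-I)=|\Pi-I|_{\HS}^2$, since $\Pi$ is orthogonal. Hence $\sum_i\mathcal E(e_i,e_i)=-\int_0^1\tr\mathcal R\,dt+O(\ell^4)$, which gives the second bound.
\end{proof}

We now let a geodesic move. Consider geodesics $\gamma\colon[0,1]\to M$ with length $|\gamma|\in(\ell/2,2\ell)$ and $\bar B(\gamma(0),12\ell)\subset D$. They form an open subset of $TM$, on which the end points $(a,b)=(\gamma(0),\gamma(1))$ are local coordinates. Let $\gamma_0$ be such a geodesic, of length $\ell$. Define $\gamma_s$ by the It\^o equations
\begin{equation}\label{ab}
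d_Ia_s=\ptr_s\,dB_s,\qquad d_Ib_s=\pi_s\ptr_s\,dB_s.
\end{equation}
Here $B$ is a Brownian motion in $T_{a_0}M$, $\ptr_s$ is stochastic parallel transport along $a$, and $\pi_s$ is parallel transport along $\gamma_s$. The coefficients are smooth.

The process $|\gamma_s|^2=2\rho(a_s,b_s)$ has no martingale part, by the first variation formula. Its drift is $O(\ell^2)$, by Lemma \ref{lem:rho} with $o=a_s$. Thus $|\gamma_s|^2=\ell^2+O(\ell^4)$ for $s\le\ell^2$, and the restriction on the length is never reached in this time.

For $\iota\in\{0,1\}$ and $\theta_0\in[0,1]$ we define a \emph{mark}
\begin{equation}\label{mark}
\theta_s=\theta_0-2\iota\int_0^s|\gamma_t|^{-2}\langle\gamma_t'(0),\ptr_t\,dB_t\rangle.
\end{equation}
We call it \emph{fixed} if $\iota=0$ and \emph{reflected} if $\iota=1$. In Euclidean space, $\gamma_s(\theta_s)$ is a Brownian motion in both cases.

\begin{theorem}\label{thm:mart}
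Let $u$ be a smooth function and $\sigma\le\ell^2$ a stopping time. Suppose that for $s\le\sigma$ we have $\theta_s\in[0,1]$, $\bar B(a_s,12\ell)\subset D$, and
\[
(\partial_s+L)u=0,\quad|\nabla u|\le1\qquad\text{on }\{s\}\times\bar B(a_s,12\ell).
\]
Then
\[
\big|\E\,u\big(\sigma,\gamma_\sigma(\theta_\sigma)\big)-u\big(0,\gamma_0(\theta_0)\big)\big|\le C\ell^3.
\]
\end{theorem}

For the proof we add a third particle $m$ near the marked point. Put
\[
\lambda=C_1\ell^2,\qquad h=\lambda\ell/10,
\]
where the numerical constant $C_1$ is fixed below. We then decrease $c_0$ so that $\lambda\le1/4$.

A \emph{state} is a triple $(\gamma,\theta,\xi)$, where $\xi$ is a tangent vector at $o=\gamma(\theta)$ with $|\xi|<2h$. With $m=\exp_o\xi$, the quadruple $(a,b,\theta,m)$ gives local coordinates on the space of states. We lift these points to $\widetilde B_o$, so that
\[
\hat a=-\theta\gamma',\qquad\hat b=(1-\theta)\gamma',\qquad\hat m=\xi,\qquad\text{where }\gamma'=\gamma'(\theta).
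\]
Let $e_1=\gamma'/|\gamma|$, and set $\varepsilon_1=1-2\iota$ and $\varepsilon_i=1$ for $i>1$. We drive $m$ as follows: transport $\ptr_s\,dB_s$ along $\gamma$ to $o$, apply the isometry $e_i\mapsto\varepsilon_ie_i$, and transport the result along $t\mapsto\exp_o(t\xi)$. Then $m$ is a Brownian motion on $M$. For the product connection in the coordinates $(a,b,\theta,m)$, the state process has generator
\[
\mathcal A=\frac12\sum_i\Hess(Y_i,Y_i),\qquad Y_i=(e_i,e_i,\vartheta_i,\varepsilon_ie_i),\quad\vartheta_i=\frac{\varepsilon_i-1}{|\gamma|}.
\]

\begin{lemma}\label{lem:lyap}
There is a smooth function $\Psi$ of the state such that
\[
\Psi=0\ \text{ if }\xi=0,\qquad\Psi\ge\frac{|\xi|^2}{5\lambda},\qquad\mathcal A\Psi\le C\ell^2.
\]
\end{lemma}

\begin{proof}
For $w\in\widetilde B_o$ with $|\hat w|\le\ell$, put
\[
F=(1-\theta)\rho(a,w)+\theta\rho(b,w)-\theta(1-\theta)\rho(a,b)-(1+\lambda)\rho(m,w),\qquad\Psi=\max_wF.
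\]
By Lemma \ref{lem:rho}, $\Hess_wF=-\lambda g+O(\ell^2)$, with an error bound that does not depend on $C_1$. Fix $C_1$ so large that
\begin{equation}\label{concave}
-2\lambda g\le\Hess_wF\le-\tfrac12\lambda g.
\end{equation}
At $w=o$ we have exactly $F=-\frac12(1+\lambda)|\xi|^2$ and $\nabla_wF=(1+\lambda)\xi$. Taylor's formula along radial geodesics shows that $F(w)<F(o)$ when $|\hat w|>5|\xi|/\lambda$. Since $5|\xi|/\lambda<\ell$, the maximum is attained at an interior point, which is unique and nondegenerate by \eqref{concave}. If $\xi=0$, this point is $o$ and $\Psi=0$. Testing with $\hat w=\xi/(2\lambda)$ gives
\[
\Psi\ge\frac{1-2\lambda^2}{4\lambda}|\xi|^2\ge\frac{|\xi|^2}{5\lambda}.
\]

Lifts about nearby centres are isometric on the region used here. So for all states near a given one, $\Psi$ can be computed in one fixed lift. By the implicit function theorem $\Psi$ is smooth, and at the maximizing point $w$,
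\begin{equation}\label{schur}
\Hess\Psi(Y_i,Y_i)=\max_{\zeta\in\V}q_i(\zeta),
\end{equation}
where $q_i(\zeta)$ is the Hessian of $F$ in all five variables, in the direction $(Y_i,\varepsilon_ie_i+\zeta)$. Denoting derivatives in this direction by primes, we have
\begin{align*}
q_i(\zeta)={}&(1-\theta)\rho''(a,w)+\theta\rho''(b,w)-\theta(1-\theta)\rho''(a,b)-(1+\lambda)\rho''(m,w)\\
&+2\vartheta_i\big[\rho'(b,w)-\rho'(a,w)-(1-2\theta)\rho'(a,b)\big]+\vartheta_i^2|\gamma|^2.
\end{align*}

Insert \eqref{rho1} and \eqref{rho2}. The velocity of $w$ relative to $a$ and $b$ is $\zeta+\vartheta_i\gamma'$, and relative to $m$ it is $\zeta$. So the Euclidean terms add up to
\[
|\zeta+\vartheta_i\gamma'|^2-(1+\lambda)|\zeta|^2-2\vartheta_i\langle\gamma',\zeta+\vartheta_i\gamma'\rangle+\vartheta_i^2|\gamma|^2=-\lambda|\zeta|^2.
\]
The errors from \eqref{rho2} add up to $\mathcal E_F(e_i,e_i,\varepsilon_ie_i,\varepsilon_ie_i+\zeta)$, where $\mathcal E_F$ is a quadratic form on $\V^4$ independent of $i$. By \eqref{rho3},
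\[
|\mathcal E_F|_{\HS}\le C\ell^2,\qquad\Big|\sum_i\mathcal E_F(e_i,e_i,e_i,e_i)\Big|\le C\ell^2.
\]
The signs $\varepsilon_i$ change only the term $i=1$ of this sum, and change it by $O(\ell^2)$. The errors from \eqref{rho1} occur only for $i=1$. They are affine in $\zeta$ and bounded by $C\ell^2(1+|\zeta|)$, because $|\vartheta_1|\le4/\ell$.

The vectors $\frac12(e_i,e_i,\varepsilon_ie_i,\varepsilon_ie_i)$ are orthonormal in $\V^4$. We conclude that
\[
q_i(\zeta)=\Hess_wF(\zeta,\zeta)+2\langle\beta_i,\zeta\rangle+\alpha_i,\qquad\sum_i\alpha_i\le C\ell^2,\quad\sum_i|\beta_i|^2\le C\ell^4.
\]
By \eqref{concave} and \eqref{schur}, $2\mathcal A\Psi\le\sum_i\big(\alpha_i+2|\beta_i|^2/\lambda\big)\le C\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
Start with $\xi=0$. Whenever $|\xi|$ reaches $h$, reset $\xi$ to $0$; this does not affect $\gamma$ or $\theta$. Let $\sigma_1<\sigma_2<\dots$ be the reset times, let $\sigma_0=0$, and let $\nu$ be the number of resets up to time $\sigma$. It\^o's formula, Fatou's lemma and Lemma \ref{lem:lyap} give
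\[
\frac{h^2}{5\lambda}\,\Pb(\sigma_j\le\sigma)\le C\ell^2\,\E[\sigma_j\wedge\sigma-\sigma_{j-1}\wedge\sigma].
\]
Since $h^2/(5\lambda)=C_1\ell^4/500$ and $\sigma\le\ell^2$, summing over $j$ yields $\E\nu\le C$. In particular the reset times do not accumulate.

Between resets, $u(s,m_s)$ is a stochastic integral with bounded integrand. Each reset changes it by at most $h$. Finally, $|u(\sigma,m_\sigma)-u(\sigma,\gamma_\sigma(\theta_\sigma))|\le h$. The total error is therefore at most $h(\E\nu+1)\le C\ell^3$.
\end{proof}

\section{Hessian estimates for harmonic functions}\label{s3}

\subsection{From the gradient to the Hessian}
All our upper bounds come from the following weighted estimate.

\begin{theorem}\label{thm:core}
Let $D\subset M$ be open and relatively compact, with curvature bounds \eqref{curv}. Let $u$ be a smooth solution of $(\partial_s+L)u=0$ on $[0,T]\times\bar D$. Let $\psi=\psi_1-\mu\,d(x,\cdot)^2$, where $\psi_1$ is smooth on $[0,T]\times\bar D$, $\mu\ge0$ and $x\in M$. Assume that $\psi\le1$, and that $\psi\le0$ at time $T$ and on $\partial D$. Assume also that, for some $A>0$,
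\[
|\nabla\psi|^2\le A,\qquad(\partial_s+L)\psi\ge-A
\]
on $\Omega=\{\psi>0\}$, away from the cut locus of $x$. Then
\[
\psi\,|\Hess u|\le C\sqrt{A+\kappa}\;\sup_\Omega|\nabla u|\qquad\text{on }\Omega.
\]
\end{theorem}

\begin{proof}
After multiplying the metric and time by $A+\kappa$, and $u$ by a constant, we may assume that $A\le1$, $\kappa\le1$ and $|\nabla u|\le1$ on $\Omega$. Then $\psi^+(s,\cdot)$, extended by zero, is $1$-Lipschitz on $M$. Let $N=\sup_\Omega\psi|\Hess u|$, which is finite.

Fix a point of $\Omega$; after a time shift we call it $(0,y)$. Put $\psi_0=\psi(0,y)$ and let $v\in T_yM$ be a unit vector. It suffices to prove that
\begin{equation}\label{goal}
\psi_0\,|\Hess u(v,v)|\le C\eta_0N+C\eta_0^{-2}\qquad\text{for all }\eta_0\in(0,1/8].
\end{equation}
Indeed, taking the supremum and choosing $\eta_0$ small then gives $N\le C$.

Let $a_s$ be a Brownian motion from $y$, and let $\tau$ be the first time at which $\psi(s,a_s)=\psi_0/2$. By Kendall's formula \cite{Ken87}, $d(x,a_s)$ satisfies It\^o's formula up to subtraction of a nondecreasing process carried by the cut locus. Hence, until $\tau$, the process $Z_s=\psi_0-\psi(s,a_s)\le1/2$ has drift at most $ds$ and quadratic variation at most $ds$. So $\E(Z_\sigma^+)^2\le2\E\sigma$ for every stopping time $\sigma\le\tau$, and therefore
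\begin{equation}\label{exit}
\Pb(\sigma=\tau)\le8\,\E\sigma/\psi_0^2.
\end{equation}

\emph{Case 1: $K_+\le K_2^{2/3}$.} Then $K_-,K_+,K_1\le1$, so Section \ref{s2} applies. Put $c_1=\min\{c_0,1/50\}$, and let $0<\ell\le c_1\psi_0$, $0<\eta\le1/8$ and $\delta=\eta\ell$. Write
\[
f(t)=u(0,\exp_y(tv)),\qquad S_\delta(t)=f(t+2\delta)-2f(t+\delta)+f(t).
\]
We claim that
\begin{equation}\label{third}
|S_\delta(j\delta)-S_\delta(0)|\le C\eta\delta^2N/\psi_0+C\ell^3,\qquad j=1,2.
\end{equation}

Run \eqref{ab} from $\gamma_0(\theta)=\exp_y(\theta\ell v)$. For $s\le\tau$ we have $\psi(s,\cdot)\ge\psi_0/4$ on $\bar B(a_s,12\ell)$. Let $\theta_s$ be the reflected mark with $\theta_0=j\eta$. Let $\sigma$ be the minimum of $\ell^2$, of $\tau$, and of the exit time of $\theta$ from $(0,1/2)$. Up to $\sigma$, the mark is a martingale with $d\langle\theta\rangle_s\ge\ell^{-2}ds$, so
\[
\E\sigma\le\ell^2\,\E\theta_\sigma^2\le\tfrac12\ell^2\theta_0\le\eta\ell^2.
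\]
Thus $\Pb(\sigma=\ell^2)\le\eta$, and $\Pb(\sigma=\tau)\le\eta$ by \eqref{exit}. Moreover $\Pb(\theta_\sigma=1/2)\le2\theta_0\le4\eta$. Altogether, $\Pb(\theta_\sigma\ne0)\le6\eta$.

For $0\le\theta\le1/2$, set
\[
\mathcal S(\theta)=u(\sigma,\gamma_\sigma(\theta+2\eta))-2u(\sigma,\gamma_\sigma(\theta+\eta))+u(\sigma,\gamma_\sigma(\theta)).
\]
This is a second difference along a geodesic, with step at most $2\delta$, so $|\mathcal S(\theta)|\le16\delta^2N/\psi_0$. Apply Theorem \ref{thm:mart} to the fixed marks $0,\eta,2\eta$ and to the reflected marks $\theta_s,\theta_s+\eta,\theta_s+2\eta$. We obtain
\[
|S_\delta(j\delta)-S_\delta(0)|\le\E|\mathcal S(\theta_\sigma)-\mathcal S(0)|+C\ell^3,
\]
and \eqref{third} follows.

We now sum over scales, as in Marchaud's inequality. Since $S_{2\delta}(0)=S_\delta(0)+2S_\delta(\delta)+S_\delta(2\delta)$, estimate \eqref{third} implies
\[
\Big|\frac{S_{2\delta}(0)}{(2\delta)^2}-\frac{S_\delta(0)}{\delta^2}\Big|\le\frac{C\eta N}{\psi_0}+\frac{C\ell}{\eta^2}.
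\]
Take $\ell_i=2^{-3i/4}c_1\psi_0$ and $\eta_i=2^{-i/4}\eta_0$, so that $\delta_i=2^{-i}\delta_0$. Both terms on the right decay like $2^{-i/4}$. Summing over $i\ge1$ and using $|S_{\delta_0}(0)|\le2\delta_0$, we get
\[
|f''(0)|\le\frac2{c_1\eta_0\psi_0}+\frac{C\eta_0N}{\psi_0}+\frac{C\psi_0}{\eta_0^2}.
\]
This proves \eqref{goal}.

\emph{Case 2: $K_+>K_2^{2/3}$.} Then $K_-,K_1,K_2\le1$, and we can use the classical computation that underlies \cite{EL,APT,CCT}. The tensor $H=\Hess u$ satisfies
\begin{align*}
\big((\partial_s+L)H\big)(v,v)={}&H(\Ric^\sharp v,v)-\sum_iH(R(e_i,v)v,e_i)\\
&+(\nabla_v\Ric)(v,\nabla u)-\tfrac12(\nabla_{\nabla u}\Ric)(v,v).
\end{align*}
Let $Q_s$ be the damped transport along $a$, defined by $DQ_s=-\frac12\Ric^\sharp Q_s\,ds$ and $Q_0=\mathrm{id}$. For $s\le1\wedge\tau$ we have $|Q_sv|^2\le\e$. The damping cancels the first term above, so the drift of $H(Q_sv,Q_sv)$ is bounded by $C(|H|_{\HS}+1)$.

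Put $t_0=\eta_0\psi_0^2$. Bochner's formula $(\partial_s+L)|\nabla u|^2=|H|_{\HS}^2+\Ric(\nabla u,\nabla u)$ gives
\[
\E\int_0^{t_0\wedge\tau}|H|_{\HS}^2(s,a_s)\,ds\le2.
\]
By \eqref{exit}, $\Pb(\tau\le t_0)\le8\eta_0$. Stopping at $t\wedge\tau$, we therefore find for every $t\le t_0$ that
\[
|H_{(0,y)}(v,v)|\le C\,\E\big[|H|(t,a_t);\,t<\tau\big]+C\eta_0N/\psi_0+C.
\]
The average over $t\in[0,t_0]$ of the first term on the right is at most $C/\sqrt{t_0}$. This gives \eqref{goal} again.
\end{proof}

\subsection{Gradient bounds and the choice of $\psi$}
In this subsection \eqref{curv} holds on $B(x,r)$, and $u$ is a positive solution of $\partial_su=Lu$ on $(0,t]\times B(x,r)$. We put
\[
A_0=\frac1t+\frac n{r^2}+K_-,\qquad\mathcal Q=[t/2,t]\times\bar B(x,r/2),\qquad u_0=u(t,x).
\]
The next lemma contains versions of the estimates of Hamilton \cite{Ham}, Souplet--Zhang \cite{SZ} and Cheng--Yau \cite{ChY}. We include the proof in order to track the dimension.

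\begin{lemma}\label{lem:grad}
The following estimates hold on $\mathcal Q$.
\begin{enumerate}[\rm(a)]
\item If $u\le1$ and $\Lambda=\log(\e/u)$, then $|\nabla\log u|^2\le C(A_0\Lambda+\Lambda^2/r^2)$.
\item If $u$ does not depend on time, then $|\nabla\log u|^2\le CnA_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Laplacian comparison theorem gives $\Delta d\le n/d+\sqrt{nK_-}$ for $d=d(x,\cdot)$. Hence the usual cutoff $0\le\phi\le1$, equal to $1$ on $\mathcal Q$ and compactly supported in $(0,t]\times B(x,r)$, satisfies $|\nabla\phi|^2\le C\phi/r^2$ and $(L-\partial_s)\phi\ge-CA_0$ in the barrier sense. Suppose that a smooth function $q\ge0$ satisfies
\[
(L-\partial_s)q\ge\mu q^2-K_-q-\nu\sqrt q\,|\nabla q|
\]
with positive functions $\mu,\nu$. At a positive maximum of $\phi q$ we have $\nabla q=-q\nabla\phi/\phi$, and thus $\mu\phi q\le CA_0+C\nu\sqrt{\phi q}/r$. Therefore
\begin{equation}\label{mp}
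\sup_{\mathcal Q}q\le C\sup\Big(\frac{A_0}\mu+\frac{\nu^2}{\mu^2r^2}\Big).
\end{equation}

Let $f=\log u$, $w=|\nabla f|^2$ and $\mathcal L=L+\nabla f\cdot\nabla-\partial_s$. Then $\mathcal Lf=w/2$ and $\mathcal Lw\ge|\Hess f|_{\HS}^2-K_-w$. In case (b) we have $\Delta f=-w$, so \eqref{mp} applies with $q=w$, $\mu=1/n$ and $\nu=1$.

In case (a) put $\beta=1/(r^2A_0)\le1$, $\chi(\Lambda)=\Lambda+\beta\Lambda^2$ and $q=w/\chi(\Lambda)$. Since $\mathcal L\Lambda=-w/2$,
\[
\mathcal Lq\ge\tfrac12(\chi'-\chi'')q^2-K_-q+\frac{\chi'}\chi\langle\nabla f,\nabla q\rangle.
\]
For $\Lambda\ge1$ we have $\chi'-\chi''\ge\frac12(1+\beta\Lambda)$ and $\chi'/\chi\le2$. So we may take $\mu=\frac14(1+\beta\Lambda)$ and $\nu=3\sqrt\chi$. Then $\nu^2/\mu^2\le144/\beta$, and \eqref{mp} gives $q\le CA_0$ on $\mathcal Q$.
\end{proof}

The functions $z\log(\e/z)$ and $z\sqrt{\log(\e/z)}$ increase on $(0,1]$. So if $u$ is bounded and $\Lambda_0=\log(\e\sup u/u_0)$, part (a) implies
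\begin{equation}\label{grad}
|\nabla u|^2\le C\big(A_0\Lambda_0+\Lambda_0^2/r^2\big)u_0^2\qquad\text{on }\mathcal Q\cap\{u<2u_0\}.
\end{equation}

\begin{lemma}\label{lem:cut}
Suppose that $\Theta\ge A_0$ and $|\nabla u|^2\le\Theta u_0^2$ on $\mathcal Q\cap\{u<2u_0\}$. Then
\[
|\Hess u|(t,x)\le C\big(\Theta+\sqrt{\kappa\Theta}\,\big)u_0.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:core} to $u(t-s,y)$ on $[0,t/2]\times\bar B(x,r/2)$, with
\[
\psi(s,y)=1-\frac{2s}t-\frac{4d(x,y)^2}{r^2}-\frac{u(t-s,y)}{2u_0}.
\]
On $\Omega$ we have $u<2u_0$, so $|\nabla\psi|\le4/r+\sqrt\Theta$. The last term of $\psi$ is annihilated by $\partial_s+L$. Hence $(\partial_s+L)\psi\ge-CA_0$ by Laplacian comparison, and we can take $A=C\Theta$. Since $\psi(0,x)=1/2$, the claim follows.
\end{proof}

\subsection{The estimate for harmonic functions}

\begin{theorem}\label{thm:harm}
Assume \eqref{curv} on $D=B(x,r)$, and let $u$ be a positive harmonic function on $D$, not necessarily bounded. Then
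\[
|\Hess u|(x)\le C\big(\Theta+\sqrt{\kappa\Theta}\,\big)u(x),\qquad
\Theta=\Big(\frac n{r^2}+K_-\Big)\min\Big\{n,\ \log\frac{\e\|u\|_D}{u(x)}\Big\}.
\]
\end{theorem}

\begin{proof}
Regard $u$ as a stationary solution and take $t=r^2$. If $\Lambda_0\le n$, then $A_0\Lambda_0+\Lambda_0^2/r^2\le3\Theta$, and we use \eqref{grad}. Otherwise we use Lemma \ref{lem:grad}(b). In both cases Lemma \ref{lem:cut} applies with $C\Theta$ in place of $\Theta$.
\end{proof}

\begin{remark}
If $|\sec|\le K$, polarization gives $K_1\le C\sqrt n\,K$. Thus $\kappa\le CnK$ and
\[
|\Hess u|(x)\le Cn^2\big(r^{-2}+K\big)u(x).
\]
The order $n^2$ is sharp in both terms. In the Euclidean unit ball, the Poisson kernel with pole $\xi$ has value $1$ and Hessian $(n+2)(n\,\xi\otimes\xi-g)$ at the origin. In the upper half-space model of $\mathbb H^n$, the harmonic function $u=x_n^{n-1}$ has $|\Hess u|=(n-1)^2u$.
\end{remark}

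\section{Estimates for the Hessian of the semigroup}\label{s4}

\begin{theorem}\label{thm:heat}
Assume \eqref{curv} on $B(x,r)$. Let $u$ be a bounded positive solution of $\partial_su=Lu$ on $(0,t]\times B(x,r)$, and put
\[
\Lambda_0=\log\frac{\e\sup u}{u(t,x)},\qquad\Theta=\Big(\frac1t+\frac n{r^2}+K_-\Big)\Lambda_0+\frac{\Lambda_0^2}{r^2}.
\]
Then
\[
|\Hess u|(t,x)\le C\big(\Theta+\sqrt{\kappa\Theta}\,\big)u(t,x).
\]
In particular, \eqref{newP} holds for every bounded measurable $f$.
\end{theorem}

\begin{proof}
Combine \eqref{grad} with Lemma \ref{lem:cut}. For \eqref{newP}, take $u=P_sf+2\|f\|_\infty$, for which $\Lambda_0\le1+\log3$.
\end{proof}

Under global bounds we can let $r\to\infty$, and no explicit dependence on $n$ remains. Let $p_t$ be the heat kernel and $X_t$ a Brownian motion from $x$. The next result concerns the random variable that the Bismut--Stroock formula represents as a conditional expectation. It has dimension-free exponential tails, with no condition on $\nabla\Ric$ if $K_+<\infty$.

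\begin{corollary}\label{cor:Lq}
Assume \eqref{curv} on $M$, and put $\mu_t=(t^{-1}+K_-)^{1/2}(t^{-1}+\kappa)^{1/2}$. For a unit vector $v\in T_xM$, let $Y(y)=\Hess_xp_t(x,y)(v,v)/p_t(x,y)$. Then
\[
\Pb\big(|Y(X_t)|>z\mu_t\big)\le2\e^{1-cz},\qquad z>0.
\]
Consequently, for $q>1$ and bounded measurable $f$,
\[
|\Hess P_tf|\le\frac{Cq}{q-1}\,\mu_t\,\big(P_t|f|^q\big)^{1/q}.
\]
\end{corollary}

\begin{proof}
Let $E$ be a relatively compact Borel set of positive measure, contained in $\{Y>z\mu_t\}$ or in $\{Y<-z\mu_t\}$. Put $p=P_t1_E(x)$. Theorem \ref{thm:heat} with $r\to\infty$ gives
\[
z\mu_tp\le|\Hess P_t1_E|(x)\le C\mu_t\,p\log(\e/p).
\]
So $p\le\e^{1-cz}$, and the tail bound follows by exhaustion. It implies $\|Y(X_t)\|_{q'}\le Cq'\mu_t$ for $q'=q/(q-1)$. H\"older's inequality now gives the second claim for compactly supported $f$. The general case follows by approximation and interior parabolic regularity.
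\end{proof}

\section{Optimality of the curvature dependence}\label{s5}

\begin{theorem}\label{thm:opt}
\begin{enumerate}[\rm(a)]
\item Let $K_-,K_1\in(0,\infty)$ and $K_+,K_2\in[0,\infty]$. Let $\mathsf C$ be the least constant for which \eqref{best} holds for all harmonic functions on all complete manifolds, of any dimension, satisfying \eqref{curv}. Then
\[
c\sqrt\kappa\le\mathsf C\le C\sqrt\kappa.
\]
\item In dimension $n$, let $c_n$ be the least number for which \eqref{best} always holds with $\mathsf C=c_n\sqrt{K_-+K_1}$. Then
\[
c\,n^{1/4}\le c_n\le C\,n^{1/4}.
\]
The same is true with $K_-+K_1$ replaced by $\sup|\sec|+\sup_{|v|=1}|\Ric(v,v)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:core} on $[0,r^2]\times\bar B(x,r)$ with $\psi=1-(s+d(x,\cdot)^2)/r^2$. We can take $A=C(n/r^2+\sqrt{nK_-}/r)$, which tends to $0$ as $r\to\infty$. This gives the upper bound in (a). The upper bounds in (b) follow, because we may take $K_+=\sqrt n\,K_1$ and $K_1=C\sqrt n\sup|\sec|$.

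For the lower bounds, note that replacing $g$ by $\alpha^{-2}g$ multiplies $K_\pm$, $K_1$ and $K_2^{2/3}$ by $\alpha^2$. It multiplies the ratio $\sup|\Hess u|/\sup|\nabla u|$ by $\alpha$. We treat the three terms of $\kappa$ in turn.

\emph{The term $K_1$.} The Taub--NUT metric \cite{GH} is a complete Ricci-flat metric on $\R^4$ with bounded curvature. It has the form
\[
V(dx_1^2+dx_2^2+dx_3^2)+V^{-1}\omega^2,\qquad V=1+\frac1{2|x|},
\]
and $x_1$ is a smooth harmonic function. Since $|\nabla x_1|^2=1/V$ is bounded and not constant, $\Hess x_1\not\equiv0$. Scaling gives $\mathsf C\ge c\sqrt{K_1}$.

\emph{The term $K_-$.} On $\mathbb H^n$, let $y$ be the signed distance to a totally geodesic hyperplane. The function $u(y)$ with $u'=(\cosh y)^{1-n}$ is harmonic and has $|\nabla u|\le1$. At $y=(n-1)^{-1/2}$ we have $|u''|\ge c\sqrt n$. Rescale so that $\Ric=-K_-g$. Then $\nabla\Ric=0$ and $|R(\cdot,v)w|_{\HS}\le CK_-/\sqrt n$, which is at most $K_1$ for large $n$. Hence $\mathsf C\ge c\sqrt{K_-}$.

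\emph{The last term.} We use the familiar device of producing a drift by a warped product with a high-dimensional fibre (compare \cite{Lott}). On $\R\times\R^k$, with $k$ even, consider the complete metric
\[
dy^2+\sum_{i=1}^kf_i(y)^2dx_i^2,\qquad h_i=f_i'/f_i.
\]
Its curvature operator is diagonal in the orthonormal coordinate frame, with entries $-h_i'-h_i^2$ and $-h_ih_j$. If these are bounded in absolute value by $\epsilon$, then $|\sec|\le\epsilon$ and $|R(\cdot,v)w|_{\HS}\le C\sqrt k\,\epsilon$ for unit $v,w$. With $m=\sum_ih_i$, the Ricci eigenvalues are
\[
-m'-\sum_ih_i^2\qquad\text{and}\qquad-h_i'-mh_i\quad(1\le i\le k).
\]
For functions of $y$ we have $\Delta U=U''+mU'$.

Fix $b\in C_c^\infty(0,1)$ with $\int b^2=1$, and let $m(y)=2-\int_{-\infty}^yb^2$. Let $w$ solve $w'+mw=1$ with $w=1/2$ on $(-\infty,0]$. Then $1/2\le w\le1$, and $w$ is independent of $k$ and not constant. For any $h_i$ with sum $m$, a primitive $U$ of $w$ satisfies $\Delta U=1$.

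Take the product with a second copy of $\R\times\R^k$, with first coordinate $\tilde y$ and all $h_i=1/k$. This factor has constant curvature $-1/k^2$, and $\Delta\tilde y=1$. On the product, which has dimension $n=2k+2$, the function $u=U(y)-\tilde y$ is harmonic, and
\begin{equation}\label{ex}
|\nabla u|\le\sqrt2,\qquad\sup|\Hess u|\ge\sup|w'|\ge c.
\end{equation}

First choose $h_i=m/k$. Then $\epsilon=O(1/k)$. The Ricci eigenvalues of the first factor are $b^2-m^2/k$ and $(b^2-m^2)/k$. So its Ricci tensor has the form $\alpha_1(y)g+\alpha_2(y)\,dy^2$, with $\alpha_1,\alpha_2$ bounded in $C^1$, and $\nabla dy=(m/k)(g-dy^2)$. Thus \eqref{curv} holds on the product with the constants
\[
K_-=C/k,\qquad K_1=C/\sqrt k,\qquad K_+=K_2=C.
\]
Rescaling and taking $k$ large, we obtain from \eqref{ex} that $\mathsf C^2\ge c\min\{K_+,K_2^{2/3}\}$. This completes the proof of (a). The same example gives $c_n\ge cn^{1/4}$.

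Next choose $h_i=m/k+(-1)^ib/\sqrt k$. Then $\epsilon=O(k^{-1/2})$. The first Ricci eigenvalue is now $b^2-(m^2/k+b^2)=-m^2/k$, and the others are $O(k^{-1/2})$. So the sectional and Ricci curvatures are all $O(n^{-1/2})$, while \eqref{ex} still holds. This proves the last assertion of (b). The remaining dimensions $n\ge6$ are reached by adding a Euclidean factor, and for $n<6$ the hyperbolic example suffices.
\end{proof}

\begin{remark}
The global bound $|\Hess P_tf|\le C\mu_t\|f\|_\infty$ is also of optimal order for all $t\le1/K_-$, in the class of manifolds considered in Theorem \ref{thm:opt}(a). For $t\le1/\kappa$ this is seen in Euclidean space.

Let $1/\kappa\le t\le1/K_-$, so that $\mu_t\le2\sqrt{\kappa/t}$. Choose a manifold and a harmonic function with $|\nabla u|\le1$, $u(x)=0$ and $|\Hess u|(x)\ge c\sqrt\kappa$. Then $u(X_s)$ is a martingale with quadratic variation at most $s$, so $P_tu=u$ and $P_tu^4(x)\le3t^2$. Let $f$ be the truncation of $u$ at the levels $\pm z\sqrt t$. Then $P_t(u-f)^2(x)\le3t/z^2$. Corollary \ref{cor:Lq} with $q=2$, applied to bounded truncations of $u-f$, gives $|\Hess P_t(u-f)|(x)\le C\sqrt\kappa/z$. For a large numerical constant $z$ it follows that
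\[
|\Hess P_tf|(x)\ge c\sqrt\kappa\ge c\,\mu_t\|f\|_\infty.
\]
We make no claim of optimality for $t\gg1/K_-$.
\end{remark}

\end{document}
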